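\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\bf A SHARP CRITERION FOR DISTINGUISHING\\
MANY WORLDS FROM A SINGLE HISTORY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Page showed by example that single-history and many-worlds quantum theories can predict different observations when the number of observers varies among histories. Here a necessary and sufficient condition is found for the difference to be decisive. It holds in any cosmology whose regions evolve independently once they separate and whose expected number of observers is finite. Let $R$ be the factor by which knowledge of an observer's past multiplies that expected number. In a single history with Born probabilities, the chance that anyone finds $R\ge\lambda>1$ is at most $1-e^{-2/(\lambda-1)}$. This bound is sharp and needs no assumption of typicality. If $\delta$ is the many-worlds mean of $\min(1,1/R)$, the least total error of a test between the theories lies between $\delta$ and $2\sqrt\delta$, and both limits are optimal. The criterion is extended to observers with incomplete information and applied to two models of inflation.
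\end{abstract}
\newpage

A quantum state assigns weights to a set of decohering histories. A single-history theory reads the weights as probabilities and holds that just one of the histories happens. A many-worlds theory \cite{Everett} holds that all of them happen, with the weights as their measures. Proposals to tell the two apart in the laboratory \cite{lab} call for coherent control of an entire observer.

Page \cite{Page} found a cosmological alternative. In a many-worlds theory, a history contributes to the measure for observations in proportion to its weight times its number of observers. In a single-history theory it contributes by its weight alone. Page gave two-world examples in which this reverses the prediction, and he argued tentatively that the no-boundary state behaves in the same way \cite{Page,Page2}. Baxter \cite{Baxter} has recently developed a related argument from the rarity of life.

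How far these examples extend has been unclear. A large universe samples many alternatives within one history, and such repetition erodes the effect \cite{Olum,Bostrom}. The usual single-history prediction also assumes that we are typical of the observers in our history, which Hartle and Srednicki \cite{HS} dispute. Finally, as Page noted and Olum \cite{Olum} advocated, one can erase the distinction by weighting each possible history by its number of observers. I know of no general criterion for when a decisive test exists.

Here I give one, for the branching cosmologies that are commonly used to model inflation \cite{trees,CDNSZ}. One number determined by the observer's past controls how well any test can perform. It follows that whenever the observer's past can decisively exclude the usual single-history theory, it can exclude that theory under every other assumption about typicality as well.

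Let the universe begin as one patch in a given state. Each patch is either terminal or gives rise to a finite, possibly empty, ordered list of daughter patches. The Born probabilities for this list, including the daughters' states, depend only on the state of the parent. Given their states, different patches produce their daughters independently. A terminal patch $v$ carries an amount of observation $n_v\ge0$ fixed by its state, and I call it an observer if $n_v>0$. Write $P$ and $\langle\cdots\rangle$ for Born probabilities and expectations, and put
\[
N=\sum_v n_v,\qquad \bar N=\langle N\rangle,\qquad 0<\bar N<\infty .
\]
Apart from measurability, nothing else is assumed. Sisters' states may be correlated, the number of generations may be unbounded, and $N$ may have infinite variance. Page's examples are the case in which the first patch produces a whole world in one step.

The {\em record} $r_v$ of an observer consists of her line of ancestors and the list of daughters of each ancestor. It includes the state in which each sister left that line, but nothing of the sister's later fate. A state may be taken to contain a copy of its own record, so the dynamics and the amounts $n_v$ may depend on the entire record.

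For a set $B$ of records, the many-worlds theory and the usual single-history theory give the respective probabilities
\begin{equation}
Q(B)=\frac1{\bar N}\Big\langle\sum_v n_v\,1_B(r_v)\Big\rangle,\qquad
P_0(B)=\Big\langle\sum_v\frac{n_v}{N}\,1_B(r_v)\Big\rangle ,
\end{equation}
where the sums run over observers. A general typicality rule replaces $n_v/N$ by numbers $\pi_v\ge0$ with $\sum_v\pi_v\le1$, which may depend on the whole history. The largest probability that any such rule can give to $B$ is
\begin{equation}
U(B)=P(\text{at least one observer has a record in }B).
\end{equation}
A test is a set $B$ of records on which the verdict is ``many worlds.'' The least sums of the two error probabilities are
\begin{equation}
\epsilon_0=\inf_B\,[Q(B^c)+P_0(B)],\qquad
\epsilon_*=\inf_B\,[Q(B^c)+U(B)] .
\end{equation}
The first refers to the usual single-history theory, and the second to all typicality rules at once. A decisive test is one whose total error is close to zero.

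Let $h$ be the expected amount of observation descending from a patch, given its state, with $h=n$ for a terminal patch. By independence,
\begin{equation}\label{R}
R(r_v)\equiv\frac{\langle N\,|\,r_v\rangle}{\bar N}
=\frac1{\bar N}\Big(n_v+\sum_u h_u\Big),
\end{equation}
where $u$ runs over the sisters of $v$ and of its ancestors. With $E_Q$ denoting the many-worlds mean, define
\begin{equation}
\delta=E_Q\min(1,1/R).
\end{equation}
Neither definition requires the probability distribution of $N$.

As an illustration, take the numbers of Page's second model, but let one universe contain $K$ independent regions. Each region develops $10^{90}$ observers with probability $10^{-30}$, and $10^{10}$ observers otherwise. Nearly all of the many-worlds measure lies in the populous regions, where $R\approx1+10^{30}/K$. Thus $\delta\approx K/(K+10^{30})$. It is small just when one history has too few regions to be likely to contain a populous one.

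The general result has two parts. {\em In every branching cosmology, and for every $\lambda>1$,}
\begin{equation}\label{main1}
U(R\ge\lambda)\;\le\;1-e^{-2/(\lambda-1)}\;\le\;\frac2\lambda .
\end{equation}
{\em Furthermore,}
\begin{equation}\label{main2}
\delta\;\le\;\epsilon_0\;\le\;\epsilon_*\;\le\;2\sqrt\delta ,
\end{equation}
{\em and a test of the form $R\ge\lambda$ meets the last bound.} Along any sequence of models, therefore, decisive tests exist if and only if $R\to\infty$ in many-worlds probability. One also has $\epsilon_*\le2\sqrt{\epsilon_0}$, which is the promised independence of typicality.

The mathematical ingredients have close relatives. The measure $Q$ and the sum (\ref{R}) are the size-biased measure and spine decomposition of branching process theory, where they are used to prove limit theorems \cite{spine}. The role of $1/N$ in sampling a lineage is studied in \cite{CJ}. For identical independent regions, comparing $P_0$ with $Q$ is the problem of importance sampling \cite{CD}. The closest precedents for (\ref{main1}) are Lyons's bound on the survival probability of percolation on a tree \cite{Lyons} and Marchal's sharp form of it \cite{Marchal}, which has the same exponential form. What is new, to my knowledge, is the bound on the largest value of the record-dependent quantity $R$ in an arbitrary branching process, together with the testing criteria that follow from it.

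To prove (\ref{main1}), define
\[
f(t)=1-e^{-2t/(1-t)}\quad(0\le t<1),\qquad f(t)=1\quad(t\ge1).
\]
For $t<1$ one has $f''=-4t(1-t)^{-4}e^{-2t/(1-t)}\le0$, and $f'\to0$ as $t\to1$. Hence $f$ is concave on $[0,\infty)$. Since $f(0)=0$ and $f'(0)=2$, it obeys $f(t)\le2t$.

For a terminal patch $v$ descending from a patch $u$, let $m_u(v)$ be the quantity in parentheses in (\ref{R}), computed in the subtree that starts at $u$. I claim that for every $\ell>0$ and $k\ge0$, given the state of $u$,
\begin{equation}\label{ind}
P\big(m_u(v)\ge\ell\text{ for some $v$ within $k$ generations of }u\big)\le f(h_u/\ell).
\end{equation}
If $u$ is terminal, the event requires $h_u\ge\ell$, and then the right side is 1. If $u$ is not terminal and $k=0$, the left side is 0.

Now assume (\ref{ind}) for $k-1$, and condition on the daughters of $u$. Let their values of $h$ be $h_i$, with sum $D$. If $D\ge\ell$, the conditional probability is trivially at most $f(D/\ell)=1$. Otherwise put $G=\ell-D>0$. For $v$ descending from daughter $i$ one has $m_u(v)=m_i(v)+D-h_i$, so the event requires $m_i(v)\ge G+h_i$. The daughters evolve independently. The probability that none of them yields such a $v$ is therefore at least
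\[
\prod_i\Big[1-f\Big(\frac{h_i}{G+h_i}\Big)\Big]
=\prod_i e^{-2h_i/G}=e^{-2D/G}=1-f(D/\ell).
\]
In both cases the conditional probability of the event is at most $f(D/\ell)$. The mean of $D$ is $h_u$, so concavity gives (\ref{ind}). Taking $u$ to be the first patch, $\ell=\lambda\bar N$, and $k\to\infty$ proves (\ref{main1}).

For the lower bound in (\ref{main2}), condition each term of $P_0(B)$ on the record of the observer at that position in the tree. Jensen's inequality gives $\langle1/N\,|\,r_v\rangle\ge1/(\bar NR)$, so
\begin{equation}\label{jensen}
P_0(B)\ge\int_B\frac{dQ}{R}.
\end{equation}
Thus the likelihood ratio in favor of many worlds over the usual single-history theory never exceeds $R$. Adding $Q(B^c)$ gives $\epsilon_0\ge\delta$. The middle inequality holds because $P_0\le U$.

For the upper bound, put $c=\delta^{-1/2}\ge1$, and average the errors of the test $R\ge\lambda$ over the probability density $c/\lambda^2$ on $\lambda>c$. The average of $Q(R<\lambda)$ is $E_Q\min(1,c/R)\le c\delta=\sqrt\delta$. By (\ref{main1}), the average of $U(R\ge\lambda)$ is at most $\int_c^\infty2c\lambda^{-3}d\lambda=\sqrt\delta$. Some $\lambda$ does at least as well as the average, which proves (\ref{main2}).

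These bounds cannot be improved. When the record determines $N$, (\ref{jensen}) is an equality and $\epsilon_0=\delta$. For the other bounds, choose numbers $q_t\ge0$ with sum 1. Let a nonterminal patch of generation $t=0,1,\dots$ produce, with equal probabilities, either two nonterminal daughters or one terminal daughter with $n=2q_t$. Then $\bar N=1$, and the observers produced by generation $t$ have many-worlds measure $q_t$. The probability $\sigma_t$ that generation $t$ contains a nonterminal patch obeys $\sigma_{t+1}=\sigma_t-\sigma_t^2/2$, so $t\sigma_t\to2$.

First put all the weight on one value of $t$, and start the universe with $K$ copies of this process. Every observer then has $R=1+(t+1)/K$, and observers exist with probability $1-(1-\sigma_{t+1})^K$. Let $K\to\infty$ with $(t+1)/K$ tending to $\lambda-1$ from above. The probability tends to $1-e^{-2/(\lambda-1)}$, so (\ref{main1}) is sharp for every $\lambda$.

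Next take one copy and a large integer $j$. Put $q_t=\sigma_t^2/2$ for $j\le t<j^3$, and put the remaining weight at $t=j^3$. Every observer from generation $t$ has $R\ge(1-\sigma_j)t$, so
\[
\delta\le\frac1{1-\sigma_j}\Big(\sum_{t\ge j}\frac{\sigma_t^2}{2t}+\frac1{j^3}\Big)=\frac{1+o(1)}{j^2}.
\]
The last nonterminal generation is $t$ with probability $\sigma_t^2/2$. If $j\le t<j^3$, let the typicality rule choose uniformly among that generation's observers. By the symmetry between left and right daughters, this rule reproduces $Q$ exactly on these generations. Their total measure is a lower bound on the error of any test, so
\[
\epsilon_*\ge\sigma_j-\sigma_{j^3}\ge(2-o(1))\sqrt\delta .
\]
Both the square root and the factor 2 in (\ref{main2}) are thus optimal.

A real observer knows only part of her record. The lower bound $\delta$ still applies to her, but she may be unable to evaluate $R$. Suppose that she measures a function $y(r)$ with finitely many values, and let $\epsilon_*^y$ be $\epsilon_*$ with tests restricted to depend on $y$. For trial weights $w_v=w(r_v)\ge0$ on the observers, define
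\[
Q_w(B)=\Big\langle\sum_vw_v1_B(r_v)\Big\rangle,\qquad
R_w(r_v)=\Big\langle\sum_uw_u\,\Big|\,r_v\Big\rangle .
\]
Call $w$ admissible if $Q_w$ gives no value of $y$ more measure than $Q$ does. {\em Then}
\begin{equation}\label{main3}
C\le\epsilon_*^y\le4C,\qquad
C=\sup_{w\ \rm admissible}\int\min(1,1/R_w)\,dQ_w .
\end{equation}
The choice $w=n/\bar N$ gives the value $\delta$. The supremum accounts for the other ways in which a single history could imitate the data $y$.

For the lower bound, use the typicality rule $\pi_v=w_v/\sum_uw_u$. The argument for (\ref{jensen}) gives $U(B)\ge\int_BdQ_w/R_w$. Admissibility gives $Q(B^c)\ge Q_w(B^c)$ for any test based on $y$. Adding these and taking the supremum yields $\epsilon_*^y\ge C$.

The upper bound uses the duality between random sets and their selections \cite{Artstein}, which here reduces to a finite network. Join a source to each nonempty set of values of $y$, with capacity equal to the Born probability that exactly those values are seen in the history. Join each set to its members with infinite capacity. Join each value to a sink with capacity equal to its many-worlds measure. The cheapest cut that leaves precisely the values in $B$ on the side of the sink costs $Q(B^c)+U(B)$. The max-flow min-cut theorem therefore supplies a flow of size $\epsilon=\epsilon_*^y$, which we may assume is positive.

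Given the set of values seen in a history, select an observer who sees $y$ with probability equal to the flow from that set to $y$, divided by the Born probability of the set. This defines a typicality rule $\pi$. The weights $w_v=\langle\pi_v\,|\,r_v\rangle$ are admissible, $Q_w$ has total measure $\epsilon$, and $Q_w\le U$. Applying (\ref{main1}) with $w$ in place of $n$ gives $Q_w(R_w\ge1/t)\le2\epsilon t$ for $0<t<1$. Hence
\[
C\ge\int_0^1Q_w(R_w<1/t)\,dt\ge\epsilon\int_0^{1/2}(1-2t)\,dt=\frac\epsilon4,
\]
which proves (\ref{main3}).

So far, histories without observers have counted against the single-history theory. One may instead condition on there being observers, dividing $P_0$ and $U$ by $p=P(N>0)$. Then (\ref{jensen}) and the bound $2/\lambda$ hold with $pR$ in place of $R$, and hence so does (\ref{main2}). In the models below $p=1$.

One may also change the probabilities of the histories. Multiplying them by $N/\bar N$ reproduces $Q$ exactly, and no test can exclude that theory. But (\ref{main1}) shows what any such imitation requires. If many-worlds observers nearly always find $R\ge\lambda$, the imitating theory must put nearly all its probability on histories whose total Born probability is at most $2/\lambda$.

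I now turn to inflation. Page's suggested evidence depended on the no-boundary weights for the initial value of the inflaton, whose implications remain disputed \cite{nb}. The criterion lets us ask whether the later fluctuations can create a decisive distinction by themselves. To show that they cannot, it suffices to bound one fractional moment of $R$, since Jensen's inequality gives
\begin{equation}\label{moment}
\delta\ge\big(E_Q\max(1,R)^\theta\big)^{-1/\theta}\ge\big(1+E_QR^\theta\big)^{-1/\theta}
\qquad(\theta>0).
\end{equation}

Consider first the branching diffusion model of one slowly rolling field $\phi$. Let $t$ count e-folds, and let patches divide in two at rate 3. Between divisions, the variable $z=\int2\pi\,d\phi/H$ obeys
\[
dz=-b(z)\,dt+dW,
\]
with an independent Brownian motion $W$ in each patch. The smooth function $b$ encodes the potential. At leading order in slow roll, $b^{-2}$ is the curvature power spectrum. The universe starts at $z_0>0$, and a patch becomes terminal with $n=1$ when it reaches $z=0$. Each division counts as a generation, and the record includes the path of $z$. {\em If $b\ge b_0>\sqrt6$ everywhere, then $\delta$ exceeds a positive constant depending only on $b_0$, whatever the potential and the starting point.}

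To see this, note that an expected sum over the patches at time $t$ equals $e^{3t}$ times an expectation $E$ along a single path. Thus $h(z)=E_z\,e^{3t_e}$, where $t_e$ is the time taken to reach 0. For constant drift $b_0$, the corresponding expectation for descending a distance $d$ is $e^{\kappa d}$, with
\[
\kappa=b_0-\sqrt{b_0^2-6}<\sqrt6 .
\]
A larger drift only shortens the descent. The strong Markov property then gives $1\le h(z+d)/h(z)\le e^{\kappa d}$, so $h\ge1$ and $0\le h'/h\le\kappa$.

The function $h$ solves $(\mathcal L+3)h=0$, where $\mathcal L=\frac12\partial_z^2-b\,\partial_z$. Choose $\theta\in(0,1]$ so that $\eta=\theta[3-(1+\theta)\kappa^2/2]$ is positive, and put $g=h^{1+\theta}$. Then
\[
(\mathcal L+3)g=-\theta\Big[3-\frac{1+\theta}2\Big(\frac{h'}h\Big)^2\Big]g\le-\eta g .
\]
By It\^o's formula, $e^{3t}g+\eta\int_0^te^{3t'}g\,dt'$ is a nonnegative supermartingale up to $t_e$. It follows that $E\int_0^{t_e}e^{3t}g\,dt\le\bar N^{1+\theta}/\eta$.

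By (\ref{R}), $(\bar NR)^\theta\le1+\sum h^\theta$, summed over the divisions on the observer's line. Divisions occur at rate 3, and one at $z$ has $2h(z)$ expected observers descending from it. Therefore
\[
E_QR^\theta\le\frac1{\bar N^\theta}+\frac6{\bar N^{1+\theta}}\,E\int_0^{t_e}e^{3t}g\,dt\le1+\frac6\eta ,
\]
and (\ref{moment}) gives $\delta\ge(2+6/\eta)^{-1/\theta}$. For large $b_0$ one may take $\theta=1$, and this bound approaches $1/4$.

The value $\sqrt6$ is exact. If $b\equiv\sqrt6$, then $h=e^{\sqrt6z}$. Let $B$ be the set of records in which $z$ reaches $z_0+L$. The density of a path relative to driftless Brownian motion is $e^{-\sqrt6(z-z_0)-3t}$. The expected number of first arrivals at $z_0+L$ is therefore $e^{-\sqrt6L}z_0/(z_0+L)$. This bounds $U(B)$, and multiplying it by $h(z_0+L)/h(z_0)$ gives $Q(B)=z_0/(z_0+L)$. Hence
\[
\epsilon_*\le\frac L{z_0+L}+e^{-\sqrt6L},
\]
which tends to zero for $L=\sqrt{z_0}\to\infty$. Decisive tests thus first appear at $b^2=6$, which is the transition to eternal inflation found in \cite{CDNSZ}.

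In the second model a single measured number suffices. Inflation lasts $T=k\tau$ e-folds, with $\tau=(\ln2)/3$, and every patch divides in two at each of the $k$ steps. In each daughter, a light field $\chi$ receives an independent Gaussian increment of mean zero and variance $(H/2\pi)^2\tau$. Its final value fixes a measurable constant of nature and gives the patch $n=e^{\beta\chi}$ observers, with $\beta>0$. Put
\[
\gamma=\frac{\beta H}{2\pi},\qquad a=\frac{\gamma^2}2-3,\qquad
I=\frac{a^2}{2\gamma^2}=\frac{(\gamma^2-6)^2}{8\gamma^2}.
\]
{\em For $\gamma^2<6$, the error $\epsilon_0$ stays bounded away from zero as $T\to\infty$. For $\gamma^2>6$, both $\epsilon_0$ and $\epsilon_*$ equal $e^{-IT+O(\sqrt T)}$, and a measurement of the final $\chi$ alone attains this rate.} The threshold itself is the known freezing point of multiplicative cascades \cite{freeze}.

Let $S_j=\ln(h_j/\bar N)$ refer to the observer's ancestor at step $j$, so that
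\[
S_j=\beta(\chi_j-\chi_0)-(3+\gamma^2/2)j\tau .
\]
The weight $e^{\beta\chi}$ shifts the Gaussian increments along this line and leaves all others unchanged. Under $Q$, therefore, $S_j$ is a Gaussian walk with drift $a$ and variance $\gamma^2$ per e-fold, and
\[
R=e^{S_k}+\sum_{j=1}^ke^{S_{j-1}}Y_j .
\]
Here the positive variables $Y_j$ come from the sisters, have mean $1/2$, and are independent of the walk. If $a<0$, take $\theta=\min(1,|a|/\gamma^2)$. Then $\rho=e^{\tau\theta(a+\theta\gamma^2/2)}<1$ and $E_QR^\theta\le\sum_{j\ge0}\rho^j$, so (\ref{moment}) proves the first assertion.

If $a>0$, take $\theta=a/\gamma^2$, for which $E_Qe^{-\theta S_k}=e^{-IT}$. Let $B$ be the test $\beta\chi\ge(3+\gamma^2/2)T$, that is, $S_k\ge-\beta\chi_0$. Markov's inequality bounds $Q(B^c)$, and the expected number of patches that pass the test bounds $U(B)$:
\begin{equation}\label{errors}
Q(B^c)\le e^{-\theta\beta\chi_0-IT},\qquad
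U(B)\le E_Q\big[e^{-S_k}1_B\big]\le e^{(1-\theta)\beta\chi_0-IT}.
\end{equation}
The test does not use $\chi_0$. Both errors are thus at most $e^{\beta L-IT}$ for every distribution of initial values supported in $|\chi_0|\le L$, so those initial weights need not be known. For $\chi_0=0$, $\gamma^2=12$ and $T\ge100$, each error is below $10^{-16}$, although every history has at least $e^{300}$ inhabited regions.

To show that no test has a better rate, change the drift of the walk from $a$ to some $u\in[0,a]$. After this change, consider the event
\[
\max_j|S_j-uj\tau|\le2\gamma\sqrt T,\qquad\sum_jY_j\le k .
\]
By the inequalities of Kolmogorov and Markov, its probability is at least $\frac34\cdot\frac12$. The density of $Q$ relative to the changed law is
\[
\exp\Big[\frac{(a-u)(S_k-uT)}{\gamma^2}-\frac{(a-u)^2T}{2\gamma^2}\Big],
\]
and $(a-u)/\gamma^2<1/2$. Consequently
\begin{equation}\label{tilt}
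Q\Big(R\le(k+1)e^{uT+2\gamma\sqrt T}\Big)\ge
\frac38\exp\Big[-\frac{(a-u)^2T}{2\gamma^2}-\gamma\sqrt T\Big].
\end{equation}
Setting $u=0$ gives $\delta\ge e^{-IT-O(\sqrt T)}$. With (\ref{main2}) and (\ref{errors}), this proves the second assertion.

In this regime a partial weighting by observers does not rescue the single-history theory. Fix $\chi_0$, and multiply the Born probabilities by $N^s/\langle N^s\rangle$ with $0<s<1$. Use the test $S_k\ge(1+s)aT/2$, and let $F$ be the event that some observer passes it. The Gaussian tail bound makes the many-worlds error at most $e^{-(1-s)^2IT/4}$. With $X=N/\bar N$, the conditioning used for (\ref{jensen}), followed by (\ref{tilt}) with $u=sa$, gives
\[
\langle X^s\rangle\ge E_QR^{s-1}\ge e^{-s(1-s)aT-(1-s)^2IT-O(\sqrt T)} .
\]
H\"older's inequality gives $\langle X^s1_F\rangle\le P(F)^{1-s}$. Since $R\ge e^{S_k}$, (\ref{main1}) gives $P(F)\le2e^{-(1+s)aT/2}$. The single-history error, for any typicality rule, is therefore at most
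\[
\frac{\langle X^s1_F\rangle}{\langle X^s\rangle}\le e^{-(1-s)^2(a/2-I)T+O(\sqrt T)} .
\]
Because $I<a/4$, both errors vanish exponentially for every fixed power below the first.

These results do not show that our own observations favor many worlds. They use Page's measure on the many-worlds side, and they assume a finite $\bar N$, so eternal inflation must first be regulated. The upper bounds in (\ref{main1}), (\ref{main2}) and (\ref{main3}) rely on the independence of separated patches, which idealizes the overlapping light cones and entanglement of a real quantum field. I also know of no evidence for a field with $\gamma^2>6$.

Within branching cosmologies, however, the question raised by Page's examples has a complete answer. Variation in the number of observers is not enough for a decisive test. An observer who knows her record has such a test precisely when, according to the many-worlds theory, that record almost always implies a far larger expected population than the quantum state predicts on average. When it does, a single history with Born probabilities is unlikely to contain even one such observer.

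\begin{thebibliography}{99}

\bibitem{Everett}
H. Everett III, Rev.\ Mod.\ Phys.\ {\bf 29}, 454 (1957).

\bibitem{lab}
D. Deutsch, Int.\ J.\ Theor.\ Phys.\ {\bf 24}, 1 (1985);
M. Violaris, arXiv:2601.08102.

\bibitem{Page}
D. N. Page, ``Observational Consequences of Many-Worlds Quantum Theory,'' quant-ph/9904004.

\bibitem{Page2}
D. N. Page, gr-qc/0001001; arXiv:0712.2240.

\bibitem{Baxter}
J. Baxter, ``Does the Actuality of Life Favor Many Actual Histories?'' arXiv:2608.23255.

\bibitem{Olum}
K. D. Olum, Phil.\ Q.\ {\bf 52}, 164 (2002), gr-qc/0009081.

\bibitem{Bostrom}
N. Bostrom, {\em Anthropic Bias} (Routledge, New York, 2002).

\bibitem{HS}
J. B. Hartle and M. Srednicki, Phys.\ Rev.\ D {\bf 75}, 123523 (2007);
M. Srednicki and J. B. Hartle, Phys.\ Rev.\ D {\bf 81}, 123524 (2010).

\bibitem{trees}
M. Aryal and A. Vilenkin, Phys.\ Lett.\ B {\bf 199}, 351 (1987);
D. Harlow, S. H. Shenker, D. Stanford, and L. Susskind, Phys.\ Rev.\ D {\bf 85}, 063516 (2012);
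C. Animali, P. Auclair, B. Blachier, and V. Vennin, arXiv:2501.05371.

\bibitem{CDNSZ}
P. Creminelli, S. Dubovsky, A. Nicolis, L. Senatore, and M. Zaldarriaga, JHEP {\bf 09}, 036 (2008), arXiv:0802.1067.

\bibitem{spine}
R. Lyons, R. Pemantle, and Y. Peres, Ann.\ Probab.\ {\bf 23}, 1125 (1995);
J. D. Biggins and A. E. Kyprianou, Adv.\ Appl.\ Probab.\ {\bf 36}, 544 (2004);
M. Andr\'e and J.-J. Duchamps, arXiv:2503.05575.

\bibitem{CJ}
D. Cheek and S. G. G. Johnston, arXiv:2205.13875.

\bibitem{CD}
S. Chatterjee and P. Diaconis, Ann.\ Appl.\ Probab.\ {\bf 28}, 1099 (2018).

\bibitem{Lyons}
R. Lyons, Ann.\ Probab.\ {\bf 20}, 2043 (1992).

\bibitem{Marchal}
P. Marchal, Electron.\ Commun.\ Probab.\ {\bf 3}, 91 (1998).

\bibitem{Artstein}
Z. Artstein, Israel J.\ Math.\ {\bf 46}, 313 (1983).

\bibitem{nb}
J. Maldacena, arXiv:2403.10510;
A. I. Abdalla, S. Antonini, R. Bousso, L. V. Iliesiu, A. Levine, and A. Shahbazi-Moghaddam, arXiv:2602.02682.

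\bibitem{freeze}
J.-P. Kahane and J. Peyri\`ere, Adv.\ Math.\ {\bf 22}, 131 (1976);
B. Derrida and H. Spohn, J.\ Stat.\ Phys.\ {\bf 51}, 817 (1988).

\end{thebibliography}
\end{document}
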